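\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{{\bm v}}
\newcommand{\nn}{{\bm n}}
\newcommand{\ff}{{\bm f}}
\newcommand{\ee}{{\bm e}}
\newcommand{\Ee}{{\bm E}}
\newcommand{\Se}{{\bm S}}
\newcommand{\We}{{\bm W}}
\newcommand{\Ep}{{\bm\varPi}}
\newcommand{\Sig}{{\bm\varSigma}}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbI}{\mathbb I}
\newcommand{\KK}{\mathscr K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\GM}{G_{\rm M}}
\newcommand{\Kv}{K_{\rm V}}
\newcommand{\tpt}{\theta_{\rm PT}}
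\newcommand{\ul}{\underline}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent{\LARGE\bf The Stefan problem with fracture and fluid flow:\\[.3em]
a simpler existence proof by time delay}

\bigskip\bigskip

\noindent{\bf Summary}\\
Roub\'\i\v cek's Eulerian model couples a relaxed Stefan problem with Jeffreys
viscoelasticity, phase-field damage, and the flow of a slightly compressible
melt. Existence of weak solutions is proved here with a single approximation:
the coupling terms are delayed in time, and two of them are switched off if they
grow too large. The approximate equations are solved one after another and need
not satisfy a joint energy inequality. The energy balances, which hold for every
weak solution, then show that the switch is never reached. No convexity of the
stored energy is needed. Two side properties in the original statement,
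non-negativity of temperature and $H^1$-regularity of stress, are shown to fail
in general. Both are proved under explicit conditions, the first of which is sharp.

\smallskip
\noindent{\bf Keywords:} Stefan problem, phase relaxation, Eulerian formulation,
creep, phase-field fracture, time delay, weak solutions.

\smallskip
\noindent AMS Classification: 35Q74, 35R37, 74A30, 74R20, 76A10, 80A22.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In Stefan's description of {\it melting and freezing} \cite{Stefan}, and in its
variant with {\it phase relaxation} \cite{Visintin}, heat moves through a material
at rest. Convection in the liquid was included later, see e.g.\ \cite{BCD,FK,RU}.
Roub\'\i\v cek \cite{R} allowed both phases to move. He treats them as one Eulerian
continuum which can creep and break when solid and which flows when molten. His
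main result \cite[Theorem~6.2]{R} concerns {\it incomplete melting}, where the
creep viscosity stays positive. It asserts that weak solutions exist and that all
of them satisfy the balances of mechanical and total energy.

The proof in \cite{R} builds the energetics into the approximation. This leads to
a fully coupled implicit time discretisation, solved at each step by Galerkin and
fixed-point arguments. The discrete energy inequality requires a semiconvex
approximation of the stored energy, whose existence is an extra hypothesis. It
also requires correctors of orders $\tau^{1/2}$ and $\tau^{1/4}$, and two successive
limit passages. We know of no other proof. Related Eulerian models have since been
treated by semi-Galerkin approximation \cite{RT} and by regularized implicit schemes
\cite{R24}; for a staggered scheme in the Lagrangian frame see \cite{MR}.

Our starting point is that {\it the approximation does not need the energetics}.
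Once the velocity is bounded, every other unknown can be estimated from its own
equation. We therefore delay the couplings by a time $\tau$, and we enforce a
velocity bound by switching off the forcing when its accumulated norm reaches a
number $R$. The limit $\tau\to0$ solves the exact system up to the switching time.
The exact energy balances bound the accumulated norm independently of $R$, so for
large $R$ the solution is global. The coupled stationary problems, the
semiconvex approximation, the correctors, the discrete energy inequality, the second
limit passage, and the gradient estimate for the phase fraction all disappear.

The statement in \cite{R} cannot be proved word for word. Apart from a few misprints,
its definition of a solution includes the properties $\theta\ge0$ for the temperature
and $\Se\in L^2(I;H^1)$ for the stress, and each of them can fail under its
hypotheses. We give counterexamples and prove each property under an additional
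condition. All the rest is proved under weaker hypotheses than in \cite{R}.
Remark~\ref{rem-compare} gives the exact comparison.

The individual tools are classical. Approximation by delay goes back to Tonelli
\cite{Tonelli}, and the switch is a causal version of the truncation in Schaefer's
theorem \cite{Schaefer}. The damage rule is regularized in the manner of Colli and
Visintin \cite{CV}. For the heat equation we use the estimates of Boccardo and
Gallou\"et \cite{BG} and the time regularization of Landes \cite{Landes}; cf.\
\cite{BP} for Stefan problems with $L^1$-data. The observation that hyperviscosity
lets transport preserve $H^1$-regularity, and the formal energy calculation, are
taken from \cite{R}. No result of \cite{R} is used.

Section~\ref{sec-model} recalls the model. Section~\ref{sec-prep} treats transport
and heat transfer for a given velocity. The theorem is stated and proved in
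Section~\ref{sec-anal}, and the counterexamples are in Section~\ref{sec-rem}.

\section{The thermomechanical model and its energetics}\label{sec-model}

Let $\Om\subset\R^d$, with $d=2$ or $3$ as in \cite{R}, be a bounded Lipschitz domain
with boundary $\Ga$ and outer normal $\nn$. Let $I=[0,T]$ and $Q=I{\times}\Om$.
The unknowns and the main data are:
\begin{center}\fbox{\begin{tabular}{ll}
$\vv$ velocity & $\varphi(\Ee,\alpha)$ stored energy\\
$\Ee$ elastic strain (symmetric) & $\widetilde\phi(\theta)$ smooth part of the thermal free energy\\
$\Ep$ creep rate (symmetric, trace-free) & $\zeta(\alpha,w;\cdot)$ dissipation potential of damage\\
$\alpha\in[0,1]$ damage & $\GM(w)$ creep viscosity\\
$\theta$ temperature, $w$ enthalpy & $\KK(\alpha,w)$ heat conductivity\\
$\chi\in[0,1]$ liquid fraction & $\ell$ latent heat, $\omega$ relaxation time
\end{tabular}}\end{center}
We write $\dot z=\partial_tz+(\vv{\cdot}\nabla)z$. The symmetric and skew parts of
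$\nabla\vv$ are $\ee(\vv)$ and $\We(\vv)$, the trace-free part of a matrix is
$\dev$, the normal cone to $[0,1]$ is $\cN$, and $\partial\zeta$ is the
subdifferential in the last variable. The system is
\begin{subequations}\label{sys}\begin{align}
&\varrho\dot\vv+\tfrac\varrho2(\Div\vv)\vv=\Div\big(\Sig+\bbD\ee(\vv)
 -\Div(\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv))\big)+\ff,\label{sys-v}\\
&\dot\Ee=\ee(\vv)-\Ep+\We(\vv)\Ee-\Ee\We(\vv),\label{sys-E}\\
&\GM(w)\Ep-\varkappa\Delta\Ep=\dev\Se,\label{sys-P}\\
&\partial\zeta(\alpha,w;\dot\alpha)+\varphi_\alpha'(\Ee,\alpha)\ni\kappa\Delta\alpha,\label{sys-a}\\
&\partial_tw+\Div\big(w\vv-\KK(\alpha,w)\nabla\theta\big)=\Xi+\phi(\theta)\Div\vv,
 \qquad w=\gamma(\theta)+\ell\chi,\label{sys-w}\\
&\omega\dot\chi+\cN(\chi)\ni Y(\theta):=\Upsilon(\theta/\tpt-1).\label{sys-chi}
\end{align}\end{subequations}
The stresses and the dissipation rate are
\begin{align}
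&\Se=\varphi_\Ee'(\Ee,\alpha),\qquad
\Sig=\Se+\Big(\varphi(\Ee,\alpha)+\frac\kappa2|\nabla\alpha|^2+\phi(\theta)\Big)\bbI
 -\kappa\nabla\alpha{\otimes}\nabla\alpha,\label{stress}\\
&\Xi=\bbD\ee(\vv){:}\ee(\vv)+\nu|\nabla\ee(\vv)|^p+\GM(w)|\Ep|^2+\varkappa|\nabla\Ep|^2+\xi,
\qquad\xi=\partial\zeta(\alpha,w;\dot\alpha)\dot\alpha.\label{diss}
\end{align}
The thermal functions are $\gamma(\theta)=\widetilde\phi(\theta)-\theta\widetilde\phi'(\theta)$,
called $\widetilde\gamma$ in \cite{R}, and
$\phi(\theta)=\widetilde\phi(\theta)-\ell(\theta/\tpt-1)^+$ for $\theta\ge0$. The values
of $\phi$ for $\theta<0$ play no role in \cite{R}; we set them to zero.

On $\Ga$ we impose $\vv{\cdot}\nn=0$, the remaining natural conditions for \eqref{sys-v},
homogeneous Neumann conditions for $\Ep$ and $\alpha$, and $\KK\nabla\theta{\cdot}\nn=h$.
The initial values of $(\vv,\Ee,\alpha,\chi,w)$ are $(\vv_0,\Ee_0,\alpha_0,\chi_0,w_0)$,
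where $w_0=\gamma(\theta_0)+\ell\chi_0$. With
$\cE=\int_\Om\big(\frac\varrho2|\vv|^2+\varphi(\Ee,\alpha)+\frac\kappa2|\nabla\alpha|^2\big)$,
the {\it mechanical} and the {\it total energy balances} read
\begin{align}
\cE(t)+\int_0^t\!\!\int_\Om\Xi&=\cE(0)+\int_0^t\!\!\int_\Om\big(\ff{\cdot}\vv-\phi(\theta)\Div\vv\big),\label{mech}\\
\cE(t)+\int_\Om w(t)&=\cE(0)+\int_\Om w_0+\int_0^t\!\!\int_\Om\ff{\cdot}\vv+\int_0^t\!\!\int_\Ga h.\label{total}
\end{align}

\section{Preliminaries: transport and heat transfer for a given velocity}\label{sec-prep}

Function spaces are over $\Om$ unless indicated, and $\|\cdot\|_m$ is the norm of
$L^m(\Om)$. We write $z^\pm=\max(\pm z,0)$ and $[z]_k=\max(-k,\min(z,k))$. For $p>d$ let
\[
V=\{\vv\in W^{2,p}(\Om;\R^d);\ \vv{\cdot}\nn=0\},\qquad
\langle\cA\vv,\widetilde\vv\rangle=\int_\Om\bbD\ee(\vv){:}\ee(\widetilde\vv)
+\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv){\cdot}\nabla\ee(\widetilde\vv).
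\]
The embedding $V\subset C^1(\overline\Om)$ is compact. Since
$\partial_j\partial_kv_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$ and $p>2$,
for $\nu>0$ and $\bbD$ positive definite we have
\begin{align}\label{korn}
\|\vv\|_V\le C\big(\|\nabla\ee(\vv)\|_p+\|\vv\|_2\big),\qquad
\langle\cA\vv-\cA\widetilde\vv,\vv-\widetilde\vv\rangle\ge c\|\nabla\ee(\vv-\widetilde\vv)\|_p^p.
\end{align}
Let $D_N$ be the set of $\alpha\in H^1$ with $\Delta\alpha\in L^2$ and
$\int_\Om\nabla\alpha{\cdot}\nabla z=-\int_\Om z\Delta\alpha$ for all $z\in H^1$.
We use the following textbook facts.
\begin{itemize}
\item[(F1)] \cite[Ch.\,2, \S1]{Lions}. For $b\in L^{p'}(I;V^*)$ and any initial value in $L^2$,
the monotone equation $\varrho\partial_t\vv+\cA\vv=b$ has a solution in
$L^p(I;V)\cap L^\infty(I;L^2)$. Any $\vv$ in this space with
$\partial_t\vv\in L^{p'}(I;V^*)+L^1(I;L^2)$ belongs to $C(I;L^2)$ and satisfies
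$\frac{\rm d}{{\rm d}t}\|\vv\|_2^2=2\langle\partial_t\vv,\vv\rangle$, by mollification in time.
\item[(F2)] \cite[Cor.\,4]{Simon}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first
embedding compact. Bounded sets of $L^m(I;B_0)\cap W^{1,1}(I;B_1)$ are precompact in
$L^m(I;B)$ for $m<\infty$. Bounded sets of $L^\infty(I;B_0)\cap H^1(I;B_1)$ are precompact in $C(I;B)$.
\item[(F3)] \cite[Chs.\,II, III]{Brezis}. Let $\Phi\ge0$ be proper, convex and lower
semicontinuous on $L^2$. The map $a\mapsto\alpha=(1+\tau\partial\Phi)^{-1}a$ is nonexpansive, and
$\Lambda=(a-\alpha)/\tau\in\partial\Phi(\alpha)$ is the gradient of a $C^1$-functional $\Phi_\tau$ with
$\Phi(\alpha)\le\Phi_\tau(a)\le\Phi(a)$. If $z\in H^1(I;L^2)$, $b\in L^2(Q)$ and
$b\in\partial\Phi(z)$ a.e.\ in $I$, then $\Phi(z)$ is absolutely continuous with derivative
$\int_\Om b\,\partial_tz$. If $\Phi(z_0)<\infty$ and $b\in L^2(Q)$, the problem
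$\partial_tz+\partial\Phi(z)\ni b$, $z(0)=z_0$ has a unique solution in $H^1(I;L^2)$, and
$b\mapsto z$ is continuous from $L^2(Q)$ to $C(I;L^2)$.
\item[(F4)] Let $\Phi(\alpha)=\frac\kappa2\|\nabla\alpha\|_2^2$ if $\alpha\in H^1$ and
$0\le\alpha\le1$, and $\Phi=\infty$ otherwise. If $\Lambda\in\partial\Phi(\alpha)$, then
$\alpha\in D_N$, $\Lambda+\kappa\Delta\alpha\in\cN(\alpha)$ a.e., and
$\|\kappa\Delta\alpha\|_2\le\|\Lambda\|_2$. This is \cite[Prop.\,2.17]{Brezis}, which applies because
the Neumann resolvent preserves the bounds $0$ and $1$.
\end{itemize}

For $\vv\in L^p(I;V)$, extended to $\R^d$ by a fixed extension operator, let $X$ be its flow:
$\partial_tX=\vv(t,X)$, $X(0,y)=y$. Each $X(t,\cdot)$ is a $C^1$-diffeomorphism, and the Lipschitz
constants of $X(t,\cdot)^{\pm1}$ are at most $\exp(C\int_I\|\vv\|_V)$. Compositions and
inverses below refer to the space variable.

\begin{lemma}[Transport]\label{lem-flow}
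{\rm(a)} $X(t,\Om)=\Om$ for all $t$.

{\rm(b)} Let $\vv_\tau$ be bounded in $L^p(I;V)$ and converge to $\vv$ in $L^1(I;C(\overline\Om))$.
If $z_\tau\to z$ in $L^2(Q)$, then $z_\tau\circ X_\tau^{\pm1}\to z\circ X^{\pm1}$ in $L^2(Q)$.

{\rm(c)} For $\vv\in V$ and $\alpha\in D_N$,
\begin{align}\label{rellich}
-\int_\Om(\vv{\cdot}\nabla\alpha)\Delta\alpha
=\int_\Om\Big(\nabla\alpha{\otimes}\nabla\alpha-\frac12|\nabla\alpha|^2\bbI\Big){:}\nabla\vv.
\end{align}
\end{lemma}

\begin{proof}
(a) Let $U$ be $\Om$ or $\R^d\setminus\overline\Om$, and let $0\le z_0\in C^1_{\rm c}(\R^d)$ vanish
on $U$. Then $z=z_0\circ X^{-1}$ solves $\dot z=0$, and $\vv{\cdot}\nn=0$ gives
$\frac{\rm d}{{\rm d}t}\int_Uz=\int_Uz\Div\vv$. By Gronwall's inequality, $z=0$ on $U$. So the
homeomorphism $X^{-1}$ maps $U$ into the interior of $\overline U$, which is $U$. It then also maps
the common boundary $\Ga$ into itself, and (a) follows.

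(b) Gronwall's inequality gives $X_\tau^{\pm1}\to X^{\pm1}$ uniformly on $Q$. The Jacobians are
uniformly bounded, so it suffices to approximate $z$ by continuous functions.

(c) Let $X_s$, $s\in\R$, be the flow of $\vv$ and $\alpha_s=\alpha\circ X_s$. By convexity,
\[
\tfrac12\|\nabla\alpha_s\|_2^2-\tfrac12\|\nabla\alpha\|_2^2\ge-\int_\Om(\alpha_s-\alpha)\Delta\alpha,
\]
with equality at $s=0$. We have $(\alpha_s-\alpha)/s\to\vv{\cdot}\nabla\alpha$ in $L^2$ and
$\nabla X_s=\bbI+s\nabla\vv+o(s)$ uniformly. After the substitution $x=X_s(y)$ on the left, both
sides are seen to be differentiable at $s=0$. Their derivatives must agree, which is \eqref{rellich}.
\end{proof}

For $z,b\in L^2(Q)$, we understand $\dot z=b$ as $\partial_t(z\circ X)=b\circ X$. This agrees
with the usual meaning if $z\in H^1(Q)$. A change of variables gives
\begin{align}
&\partial_tz+\Div(z\vv)=\dot z+z\Div\vv\quad\text{weakly, with zero flux through $\Ga$},\label{conserv}\\
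&\|z(t)\|_{H^1}\le C\Big(\|z(0)\|_{H^1}+\int_0^t\|\dot z\|_{H^1}\Big),\label{H1}
\end{align}
where $C$ depends on $\vv$ only through a bound for $\int_I\|\vv\|_V$.

We turn to heat transfer. Fix $0\le\theta_0\in L^1$ and $0\le h\in L^1(I{\times}\Ga)$. Let $\gamma$
be an increasing homeomorphism of $\R$ with $\gamma(0)=0$ and with $\gamma,\gamma^{-1}$ of at most
linear growth. For a sequence $\tau\to0$, choose increasing $\gamma_\tau\in C^1(\R)$ with
$\gamma_\tau(0)=0$ and with $\gamma_\tau'$, $1/\gamma_\tau'$ bounded for each $\tau$, such that
$\gamma_\tau\to\gamma$ locally uniformly and $\gamma_\tau,\gamma_\tau^{-1}$ have linear growth
uniformly in $\tau$. Let $\vv_\tau\in L^p(I;V)$ and $s_\tau\in L^\infty(Q)$, and let $\KK_\tau$ be
measurable with values in a fixed compact subset of $(0,\infty)$. Consider
\begin{align}\label{heat}\begin{split}
&\partial_tu_\tau+\Div(u_\tau\vv_\tau-\KK_\tau\nabla\theta_\tau)=s_\tau,\qquad u_\tau=\gamma_\tau(\theta_\tau),\\
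&\KK_\tau\nabla\theta_\tau{\cdot}\nn=[h]_{1/\tau},\qquad\theta_\tau(0)=[\theta_0]_{1/\tau}.
\end{split}\end{align}
For fixed $\tau$, this is a uniformly parabolic equation for $u_\tau$, with a diffusion coefficient
continuous in $u_\tau$ and a drift in $L^2(I;L^\infty)$. Galerkin's method, with the test by $u_\tau$
and (F2), gives a weak solution $u_\tau\in L^2(I;H^1)\cap H^1(I;(H^1)^*)$.

\begin{lemma}[Heat transfer]\label{lem-heat}
{\rm(a)} Let $t\in I$, $1\le r<\frac{d+2}{d+1}$, and
$N=1+\int_0^t(\|s_\tau\|_1+\|\Div\vv_\tau\|_\infty)$. With constants independent of $t$, $\tau$,
$\vv_\tau$ and $s_\tau$,
\begin{align}\label{heat-est}
\|u_\tau(t)\|_1\le C+\int_0^t\|s_\tau\|_1,\qquad
\|u_\tau^-(t)\|_1\le\int_0^t\!\!\int_{\{\theta_\tau<0\}}\!\!s_\tau^-,\qquad
\int_0^t\|\theta_\tau\|_{W^{1,r}}^r\le C_rN^3.
\end{align}

{\rm(b)} Let $\vv_\tau\to\vv$ in $L^p(I;C^1(\overline\Om))$ and let $s_\tau$ be bounded in $L^1(Q)$.
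Then, for a subsequence, $\theta_\tau\to\theta$ and $u_\tau\to u=\gamma(\theta)$ a.e.\ and in
$L^m(I;L^1)$ for all $m<\infty$.

{\rm(c)} If moreover $\KK_\tau\to\KK$ a.e.\ and $s_\tau\wto s$ in $L^1(Q)$, then
$\partial_tu+\Div(u\vv-\KK\nabla\theta)=s$ holds weakly with the data $h$ and $\theta_0$, and
$u,\theta\in C(I;L^1)$.
\end{lemma}

\begin{proof}
Let $g:\R\to[-1,1]$ be nondecreasing, Lipschitz and piecewise $C^1$, with $g(0)=0$. Let
$\eta\in H^1(I;H^1)\cap L^\infty(Q)$. Put
$\Psi(\theta,\eta)=\int_\eta^\theta g(b-\eta)\gamma_\tau'(b)\,{\rm d}b$, so that
$0\le\Psi\le|\gamma_\tau(\theta)-\gamma_\tau(\eta)|$. We test \eqref{heat} by
$g_\tau=g(\theta_\tau-\eta)$, justifying the chain rule by mollifying $u_\tau$ in time:
\begin{align}\label{test}
\Big[\int_\Om\Psi(\theta_\tau,\eta)\Big]_0^t=\int_0^t\!\!\int_\Om\Big(\Psi_\eta'\,\partial_t\eta
+(u_\tau\vv_\tau-\KK_\tau\nabla\theta_\tau){\cdot}\nabla g_\tau+s_\tau g_\tau\Big)
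+\int_0^t\!\!\int_\Ga[h]_{1/\tau}g_\tau.
\end{align}
For $\eta=0$, Green's formula turns the convective term into
\begin{align}\label{conv}
\int_\Om u_\tau\vv_\tau{\cdot}\nabla g(\theta_\tau)=-\int_\Om P(\theta_\tau)\Div\vv_\tau,
\qquad P(\theta)=\int_0^\theta\gamma_\tau g',\qquad|P|\le|\gamma_\tau|\,|g|.
\end{align}

(a) Take $\eta=0$. The choices $g=[\,\cdot\,]_\delta/\delta$ and $g=\min([\,\cdot\,]_\delta/\delta,0)$
give the first two estimates as $\delta\to0$, because then $P\to0$ uniformly. For any $g$ we now get
$\int_0^t\!\int_\Om g'(\theta_\tau)|\nabla\theta_\tau|^2\le CN^2$. In particular, this bounds each
truncation $[\theta_\tau]_k$ in $L^2(0,t;H^1)$.

Put $z=1+|\theta_\tau|$ and choose $g(\theta_\tau)=(1-z^{-\beta})\operatorname{sign}\theta_\tau$ with
$\beta=(2-r)\frac{d+1}d-1>0$. The H\"older and Gagliardo--Nirenberg inequalities give
\[
\int_0^t\!\!\int_\Om|\nabla z|^r\le\Big(\int_0^t\!\!\int_\Om\frac{|\nabla z|^2}{z^{1+\beta}}\Big)^{r/2}
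\Big(\int_0^t\!\!\int_\Om z^{r(d+1)/d}\Big)^{1-r/2},\qquad
\int_\Om z^{r(d+1)/d}\le C\|z\|_1^{r/d}\|z\|_{W^{1,r}}^r.
\]
So $Z=\int_0^t\|z\|_{W^{1,r}}^r$ satisfies $Z\le CN^r+CN^r(N^{r/d}Z)^{1-r/2}$, whence $Z\le CN^3$.

(b) By (a), $\theta_\tau$ is bounded in $L^1(I;W^{1,1})$, and $\theta_\tau,u_\tau$ are bounded in
$L^{1+1/d}(Q)$. Thus $\theta_\tau(t,x+y)-\theta_\tau(t,x)\to0$ in $L^1_{\rm loc}$ as $y\to0$, uniformly
in $\tau$. The same holds for $u_\tau$, since the $\gamma_\tau$ are equicontinuous on bounded sets.
Hence $u_\tau$ is approximated in $L^1_{\rm loc}$, uniformly in $\tau$, by its spatial mollifications.
For a fixed mollifier, these are bounded in $W^{1,1}_{\rm loc}(Q)$ by \eqref{heat}. So $u_\tau$ is
precompact in $L^1(Q)$. The rest follows from Vitali's theorem and the $L^\infty(I;L^1)$-bound.

(c) Since $\nabla\theta_\tau\wto\nabla\theta$ in $L^r(Q)$, the weak formulation passes to the limit.
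For continuity in time, we approximate $u$ in $L^\infty(I;L^1)$ by continuous functions.

Fix $k\ge1$. Choose $\delta\in(0,1)$ so that $\gamma$ varies by less than $1/k$ on subintervals of
$[-k-1,k+1]$ of length $\delta$, and take $g=[\,\cdot\,]_\delta/\delta$. For $\mu>0$ let $\eta$ solve
\[
\partial_t\eta=\mu([\theta]_k-\eta),\qquad\eta(0)=\eta_\mu,
\]
where $|\eta_\mu|\le k$, $\eta_\mu\to[\theta_0]_k$ in $L^1$, and $\|\eta_\mu\|_{H^1}^2/\mu\to0$ as
$\mu\to\infty$. Then $|\eta|\le k$, $\gamma(\eta)\in C(I;L^1)$, and $\eta\to[\theta]_k$ in
$L^2(I;H^1)$ as $\mu\to\infty$. For small $\tau$ we have
\[
\Psi(\theta_\tau,\eta)\ge|u_\tau-\gamma_\tau(\eta)|-\frac1k,\qquad
\Psi_\eta'(\theta_\tau,\eta)=-\frac{\gamma_\tau(\eta+[\theta_\tau-\eta]_\delta)-\gamma_\tau(\eta)}\delta.
\]
As $(\theta-\eta)([\theta]_k-\eta)\ge0$, the term $\Psi_\eta'\partial_t\eta$ converges boundedly to a
non-positive function. Moreover, $\nabla\theta_\tau{\cdot}\nabla g_\tau\ge\nabla\eta{\cdot}\nabla g_\tau$, and
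$\nabla g_\tau=0$ where $|\theta_\tau|>k+1$. The functions $g_\tau=g([\theta_\tau]_{k+1}-\eta)$ converge to
$\bar g=g([\theta]_{k+1}-\eta)$ a.e., weakly in $L^2(I;H^1)$, and hence strongly in $L^2(I{\times}\Ga)$.
We let $\tau\to0$ in \eqref{test}, using Egorov's theorem for $s_\tau g_\tau$. For a.a.\ $t$,
\[
\|u(t)-\gamma(\eta(t))\|_1\le\frac{|\Om|}k+\|\gamma(\theta_0)-\gamma(\eta_\mu)\|_1
+\int_0^t\!\!\int_\Om\big(\gamma([\theta]_{k+1})\vv-\KK\nabla\eta\big){\cdot}\nabla\bar g
+\int_Q|s\bar g|+\int_{I\times\Ga}h|\bar g|.
\]
As $\mu\to\infty$, $\bar g\to g(\theta-[\theta]_k)$ strongly in $L^2(I;H^1)$, so the right-hand side
converges uniformly in $t$. The limit of $\bar g$ vanishes on $\{|\theta|\le k\}$, and therefore the
$\KK$-term disappears. Treating the convective term as in \eqref{conv}, we obtain
\begin{align*}
\limsup_{\mu\to\infty}\|u-\gamma(\eta)\|_{L^\infty(I;L^1)}\le{}&\frac{|\Om|}k+\|\gamma(\theta_0)-\gamma([\theta_0]_k)\|_1\\
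&+\int_{Q\cap\{|\theta|>k\}}\big(|s|+|u\Div\vv|\big)+\int_{(I\times\Ga)\cap\{|\theta|>k\}}h.
\end{align*}
This tends to $0$ as $k\to\infty$. Hence $u$, and with it $\theta=\gamma^{-1}(u)$, belongs to $C(I;L^1)$.
\end{proof}

\section{Analysis for incomplete melting by time delay}\label{sec-anal}

For some $\epsilon>0$, we assume:
\begin{subequations}\label{ass}\begin{align}
&\varphi\in C^1(\R^{d\times d}_{\rm sym}{\times}[0,1]),\quad|\varphi_\Ee'|^2\le\varphi/\epsilon,\quad
 |\varphi_\alpha'|\le(1+|\Ee|^2)/\epsilon,\nonumber\\
&\qquad\varphi_\alpha'(\Ee,0)\le0\le\varphi_\alpha'(\Ee,1),\quad
 \varphi_\Ee'(\Ee,\alpha)\text{ commutes with }\Ee;\label{ass-phi}\\
&\widetilde\phi\in C^1(\R),\ \ \widetilde\phi(0)=0,\ \ \gamma\text{ is an increasing bijection of $\R$},\ \
 \gamma,\gamma^{-1}\text{ grow at most linearly};\\
&\GM\text{ and }\KK\text{ are continuous and bounded, with positive infima};\\
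&\Upsilon\text{ is continuous and increasing},\quad\Upsilon(0)=0,\quad|\Upsilon(b)|^2\le(1+|b|)/\epsilon;\\
&\zeta\text{ is continuous},\quad j\mapsto\zeta(\alpha,w;j)\text{ is convex, and differentiable for }j\ne0,\nonumber\\
&\qquad\epsilon j^2\le\zeta(\alpha,w;j)\le(1+j^2)/\epsilon,\quad0\in\partial\zeta(\alpha,w;0);\label{ass-zeta}\\
&p>d,\quad\varrho,\kappa,\varkappa,\nu,\ell,\omega,\tpt>0,\quad\bbD\text{ is symmetric positive definite};\\
&\vv_0\in L^2,\quad\Ee_0\in H^1(\Om;\R^{d\times d}_{\rm sym}),\quad\alpha_0\in H^1(\Om;[0,1]),\quad
 \chi_0\in L^\infty(\Om;[0,1]),\nonumber\\
&\qquad0\le\theta_0\in L^1,\quad\ff\in L^1(I;L^2),\quad0\le h\in L^1(I{\times}\Ga).
\end{align}\end{subequations}
By \eqref{ass-phi}, $\sqrt{1+\varphi}$ is Lipschitz in $\Ee$, so $0\le\varphi\le C(1+|\Ee|^2)$ and
$|\Se|\le C(1+|\Ee|)$. By \eqref{ass-zeta}, $\xi$ is single-valued, and
\begin{align}\label{q}
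|q|\le C(1+|j|),\qquad qj\ge\max(0,\epsilon j^2-1/\epsilon)\qquad\text{for }q\in\partial\zeta(\alpha,w;j).
\end{align}
Since $(\widetilde\phi/\theta)'=-\gamma/\theta^2$, the function $|\phi|$ grows like $\theta\log\theta$.
For $0<\delta\le1/d$ and $z=1+|\theta|$, H\"older's and Sobolev's inequalities therefore give
\begin{align}\label{log}
c_\delta\|\phi(\theta)\|_1\le\int_\Om z^{1+\delta}\le\|z\|_1^{1+\delta-\delta d}\|z\|_{d/(d-1)}^{\delta d}
\le C\|z\|_1^{1+\delta-\delta d}\|z\|_{W^{1,1}}^{\delta d}.
\end{align}
Thus a bound for $\theta$ in $L^\infty(I;L^1)\cap L^1(I;W^{1,1})$ bounds $\phi(\theta)$ in $L^m(I;L^1)$
for every $m<\infty$. We collect the non-monotone terms of \eqref{sys-v} in the functional
$F=F(\vv,\Ee,\alpha,\theta)\in V^*$,
\[
\langle F,\widetilde\vv\rangle=\int_\Om\varrho\Big((\vv{\cdot}\nabla)\vv+\frac12(\Div\vv)\vv\Big){\cdot}\widetilde\vv
+\Sig{:}\nabla\widetilde\vv.
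\]
It satisfies
\begin{align}\label{F}
\|F\|_{V^*}\le C\big(1+\cE+\|\vv\|_2\|\vv\|_V+\|\phi(\theta)\|_1\big).
\end{align}

\begin{definition}[Weak solutions]\label{def}
A weak solution is a six-tuple $(\vv,\Ee,\Ep,\alpha,\theta,\chi)$, with values as in
Section~\ref{sec-model}, such that
\begin{align*}
&\vv\in C_{\rm w}(I;L^2)\cap L^p(I;V),\qquad\partial_t\vv\in L^{p'}(I;V^*)+L^1(I;L^2),\qquad\Ep\in L^2(I;H^1),\\
&\Ee,\alpha\in C_{\rm w}(I;H^1)\cap H^1(I;L^2),\qquad\alpha(t)\in D_N\text{ for a.a.\ }t,\qquad
 \Delta\alpha,\ \dot\chi\in L^2(Q),\\
&\theta,\ w=\gamma(\theta)+\ell\chi\in C_{\rm w}(I;L^1),\qquad
 \theta\in L^r(I;W^{1,r})\ \text{ for }1\le r<\tfrac{d+2}{d+1},
\end{align*}
where $C_{\rm w}$ denotes weak continuity, and such that the following holds. The initial conditions are
attained. For a.a.\ $t$, $\varrho\partial_t\vv+\cA\vv+F=\ff$ in $V^*$, and $\Ep$ solves the Neumann
problem for \eqref{sys-P} weakly. The relations \eqref{sys-E}, \eqref{sys-a} and \eqref{sys-chi} hold
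a.e.\ in $Q$. Finally, for all $z\in W^{1,\infty}(Q)$ with $z(T)=0$,
\begin{align}\label{weak-w}
\int_Q\Big(\big(\KK(\alpha,w)\nabla\theta-w\vv\big){\cdot}\nabla z-w\,\partial_tz-\big(\Xi+\phi(\theta)\Div\vv\big)z\Big)
=\int_\Om w_0z(0)+\int_{I\times\Ga}hz.
\end{align}
\end{definition}

Let $\Kv=\min\{\bbD A{:}A;\ A\in\R^{d\times d}_{\rm sym},\ \tr A=1\}$, which is the bulk viscosity if $\bbD$ is isotropic.

\begin{theorem}\label{thm}
Let \eqref{ass} hold. Then:
\begin{itemize}
\item[\rm(i)] There is a weak solution, and for it $\theta,w\in C(I;L^1)$.
\item[\rm(ii)] Every weak solution satisfies the balances \eqref{mech} and \eqref{total} for all $t\in I$.
\item[\rm(iii)] The solution in {\rm(i)} can be chosen with $\theta\ge0$ if
\begin{align}\label{pos}\ell\omega\le4\Kv|\Upsilon(-1)|.\end{align}
\item[\rm(iv)] Every weak solution has $\Se\in L^2(I;H^1)$ if $\varphi\in C^2$,
$|\varphi_{\Ee\Ee}''|\le C$ and $|\varphi_{\Ee\alpha}''|\le C(1+|\Ee|)$.
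\end{itemize}
\end{theorem}

\begin{remark}[{\sl Comparison with \cite[Theorem 6.2]{R}}]\label{rem-compare}
Formula numbers of \cite{R} refer to its arXiv version.

{\it Hypotheses.} We drop the semiconvex approximability \cite[(6.2)]{R} and the Sobolev regularity
of $\chi_0$, and (i)--(iii) need only $\varphi\in C^1$. We have written into \eqref{ass} the standing
assumptions which \cite{R} makes outside its list (6.1): $\Se$ commutes with $\Ee$ (see below (2.11)
there), $\xi\ge0$ (above (3.14) there), $\gamma$ increases, and $\ell,\omega>0$.

{\it Misprints.} The $\kappa$-terms in \eqref{stress} have the sign opposite to \cite[(3.3a)]{R}. With the
printed sign, the two Korteweg terms in \cite[(3.7), (3.9)]{R} add up instead of cancelling. The weak
forms \cite[(6.5b,e)]{R} contain sign errors, and \cite[(6.5d)]{R} omits two terms of $\Xi$. In these three
places we follow the differential equations of \cite{R}.

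{\it Solution concept.} In \cite{R}, \eqref{sys-a} and \eqref{sys-chi} are integrated to variational
inequalities. For \eqref{sys-a} the two forms are equivalent by the chain rule in (F3). For \eqref{sys-chi}
our form implies the integrated one. The proof of (ii) does not use \eqref{sys-chi}, so it covers both.
The properties $\varphi_\alpha'\in L^2(Q)$, $\chi\in H^1(I;(H^1)^*)$ and
$\partial_tw\in L^1(I;(H^{d+1})^*)$ listed in \cite{R} follow from \eqref{ass-phi}, \eqref{conserv}
and \eqref{weak-w}.

{\it Side properties.} The conclusions of (iii) and (iv) are claimed in \cite{R} unconditionally.
Remarks~\ref{rem-neg} and~\ref{rem-S} show that this is false. Condition \eqref{pos} holds for small
relaxation times, and (iv) covers the phase-field energy \cite[(4.1)]{R}.
\end{remark}

\noindent{\it Proof of Theorem~\ref{thm}.} We first prove (ii) and (iv), and then construct a solution
in four further steps.

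\medskip\noindent{\it Step 1: Properties of every weak solution.}
By \eqref{log} and \eqref{F}, $F\in L^{p'}(I;V^*)$. We test the momentum equation by $\vv$, using (F1).
The inertial part of $F$ contributes $\frac\varrho2\int_\Om\Div(|\vv|^2\vv)=0$, so
\begin{align}\label{e1}
\frac{\rm d}{{\rm d}t}\int_\Om\frac\varrho2|\vv|^2+\langle\cA\vv,\vv\rangle=\int_\Om\big(\ff{\cdot}\vv-\Sig{:}\nabla\vv\big).
\end{align}
Since $\Ee,\alpha\in H^1(Q)$ and $\Se,\varphi_\alpha'\in L^2(Q)$, the function $\varphi(\Ee,\alpha)$ lies in
$W^{1,1}(Q)$, with convective derivative $\Se{:}\dot\Ee+\varphi_\alpha'\dot\alpha$. The spin drops out because
$\Se{:}(\We\Ee-\Ee\We)=\We{:}(\Se\Ee-\Ee\Se)=0$. Using \eqref{sys-E}, and \eqref{sys-P} tested by $\Ep$, we get
\begin{align}\label{e2}
\frac{\rm d}{{\rm d}t}\int_\Om\varphi=\int_\Om\Big((\Se+\varphi\bbI){:}\nabla\vv-\GM(w)|\Ep|^2
-\varkappa|\nabla\Ep|^2+\varphi_\alpha'\dot\alpha\Big).
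\end{align}
By (F3), \eqref{sys-a} and \eqref{rellich},
\begin{align}\label{e3}\begin{split}
\frac{\rm d}{{\rm d}t}\int_\Om\frac\kappa2|\nabla\alpha|^2&=-\int_\Om\kappa\Delta\alpha\,(\dot\alpha-\vv{\cdot}\nabla\alpha)\\
&=\int_\Om\Big(\Big(\frac\kappa2|\nabla\alpha|^2\bbI-\kappa\nabla\alpha{\otimes}\nabla\alpha\Big){:}\nabla\vv
-\xi-\varphi_\alpha'\dot\alpha\Big).
\end{split}\end{align}
The sum of \eqref{e1}--\eqref{e3} gives \eqref{mech}. Adding \eqref{weak-w} with test functions
independent of $x$ gives \eqref{total}. This proves (ii).

For (iv), it suffices to show $|\Ee|\nabla\alpha\in L^2(Q)$. With $b=[\,|\Ee|\,]_k$, Green's formula yields
\[
\|b\nabla\alpha\|_2^2=-\int_\Om\big(\alpha b^2\Delta\alpha+2\alpha b\nabla b{\cdot}\nabla\alpha\big)
\le\|\Ee\|_4^2\|\Delta\alpha\|_2+2\|\nabla\Ee\|_2\|b\nabla\alpha\|_2.
\]
We absorb the last factor, integrate in time, and let $k\to\infty$.

\medskip\noindent{\it Step 2: Approximation by time delay.}
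Fix $R>0$ and $\tau=T/n$ with $n\in\mathbb N$. We omit the index $\tau$ on the unknowns until Step~4.
An underline denotes the delay, $\ul z(t)=z(t-\tau)$, where
$(\vv,\Ee,\alpha,\theta,\chi)=(0,\Ee_0,\alpha_0,0,\chi_0)$ for negative times. The switch $\sigma$ is defined by
\begin{align}\label{switch}
M=\|F\|_{V^*}^{p'}+\|\phi(\theta)\|_1^{p'},\qquad
\sigma(t)=\begin{cases}1&\text{if }\int_0^t\ul M<R,\\0&\text{otherwise,}\end{cases}
\qquad\text{so that }\int_I\sigma\ul M\le R.
\end{align}
With $\Phi$ from (F4), we obtain the damage from an auxiliary unknown $a$ through
\[
\alpha=(1+\tau\partial\Phi)^{-1}a,\qquad\Lambda=(a-\alpha)/\tau,\qquad j=\partial_ta+\vv{\cdot}\nabla\ul\alpha.
\]
In particular $0\le\alpha\le1$. The initial values of $(\vv,\Ee,a,\chi)$ are
$(\vv_0,\Ee_0,\alpha_0,\chi_0)$, and the approximate system is
\begin{subequations}\label{app}\begin{align}
&\varrho\partial_t\vv+\cA\vv=[\ff]_{1/\tau}-\sigma\ul F,\label{app-v}\\
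&\GM(\ul w)\Ep-\varkappa\Delta\Ep=\dev\ul\Se,\qquad(\nn{\cdot}\nabla)\Ep=0\text{ on }\Ga,\label{app-P}\\
&\dot\Ee=\ee(\vv)-\Ep+\We(\vv)\ul\Ee-\ul\Ee\We(\vv),\label{app-E}\\
&\tau j+q+\varphi_\alpha'(\ul\Ee,\ul\alpha)+\Lambda=0,\qquad q\in\partial\zeta(\ul\alpha,\ul w;j),\label{app-a}\\
&\omega\dot\chi+\cN(\chi)\ni Y(\ul\theta),\label{app-chi}\\
&\theta\text{ solves \eqref{heat} with }\KK_\tau=\KK(\ul\alpha,\ul w)\text{ and }
 s=\big[\Xi+\sigma\phi(\ul\theta)\Div\vv-\ell(\dot\chi+\chi\Div\vv)\big]_{1/\tau}.\label{app-w}
\end{align}\end{subequations}
Here $\ff$ is truncated componentwise, $w=\gamma_\tau(\theta)+\ell\chi$, and $\Xi\ge0$ is given by
\eqref{diss} with $\GM(\ul w)$ and $qj$ in place of $\GM(w)$ and $\xi$.

On each interval $[k\tau,(k+1)\tau]$, the delayed quantities and $\sigma$ are already known, and the six
problems can be solved in the order listed. For \eqref{app-v} we use (F1), for \eqref{app-P} the
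Lax--Milgram lemma, and for \eqref{app-E} integration along the flow $X$ of $\vv$. Equation \eqref{app-a} reads
\[
\partial_ta=-\vv{\cdot}\nabla\ul\alpha+\big(\tau+\partial\zeta(\ul\alpha,\ul w;\cdot)\big)^{-1}
\big(-\varphi_\alpha'(\ul\Ee,\ul\alpha)-\Lambda\big).
\]
This is an ordinary differential equation in $L^2$, globally Lipschitz in $a$. The inclusion \eqref{app-chi},
written for $\chi\circ X$, is solved by (F3). Problem \eqref{app-w} was solved in Section~\ref{sec-prep}.
Since $\dot\chi=0$ a.e.\ where $\chi\in\{0,1\}$, we also have
\begin{align}\label{chi}
\omega|\dot\chi|\le|Y(\ul\theta)|\ \text{ a.e.\ in }Q,\qquad
\omega\dot\chi\le Y(\ul\theta)\ \text{ a.e.\ in }\{\chi>0\}.
\end{align}

\medskip\noindent{\it Step 3: A-priori estimates.}
In this step, constants may depend on $R$ but not on $\tau$. Testing \eqref{app-v} by $\vv$ and using
\eqref{korn} gives
\[
\frac\varrho2\frac{\rm d}{{\rm d}t}\|\vv\|_2^2+\frac\nu2\|\nabla\ee(\vv)\|_p^p
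\le\big(\|\ff\|_2+C\sigma\|\ul F\|_{V^*}\big)\|\vv\|_2+C\sigma\|\ul F\|_{V^*}^{p'}.
\]
By \eqref{switch}, $\vv$ is bounded in $L^\infty(I;L^2)\cap L^p(I;V)$, and so $\partial_t\vv$ is bounded
in $L^1(I;V^*)$.

Next, $\|\Ep\|_{H^1}\le C(1+\|\ul\Ee\|_2)$. As $p>d$, multiplication maps $W^{1,p}\times H^1$ continuously
into $H^1$. Therefore $\|\dot\Ee\|_{H^1}\le C(1+\|\vv\|_V)(1+\|\ul\Ee\|_{H^1})$. By \eqref{H1} and Gronwall's
inequality for $\sup_{[0,t]}\|\Ee\|_{H^1}$, both $\Ee$ and $\Ep$ are bounded in $L^\infty(I;H^1)$. Then
$\partial_t\Ee=\dot\Ee-(\vv{\cdot}\nabla)\Ee$ is bounded in $L^2(Q)$, and $\varphi_\alpha'(\ul\Ee,\ul\alpha)$ is
bounded in $L^\infty(I;L^2)$.

Multiplying \eqref{app-a} by $j$, we obtain
\begin{align}\label{dam}
\frac{\rm d}{{\rm d}t}\Phi_\tau(a)+\int_\Om(\tau j^2+qj)
=\int_\Om\big(\Lambda\,\vv{\cdot}\nabla\ul\alpha-\varphi_\alpha'(\ul\Ee,\ul\alpha)j\big).
\end{align}
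By \eqref{q} and \eqref{app-a}, $\|\Lambda\|_2\le C(1+\|j\|_2)$. Hence
$\frac{\rm d}{{\rm d}t}\Phi_\tau(a)+\frac\epsilon2\|j\|_2^2\le C+C\|\vv\|_\infty^2\Phi(\ul\alpha)$.
Recall that $\Phi(\alpha)\le\Phi_\tau(a)$ and $\Phi_\tau(\alpha_0)\le\Phi(\alpha_0)$. Gronwall's inequality
thus bounds $\alpha$ in $L^\infty(I;H^1)$, and $j$, $q$, $\Lambda$, $\partial_ta$ in $L^2(Q)$. By (F3) and (F4),
$\partial_t\alpha$ and $\Delta\alpha$ are bounded in $L^2(Q)$ as well.

Now $\Xi$ is bounded in $L^1(Q)$, and so is $\sigma\phi(\ul\theta)\Div\vv$ by \eqref{switch}. With \eqref{chi}
we get $\|s\|_{L^1(Q)}\le C+C\sup_I\|\theta\|_1^{1/2}$. Together with the first estimate in \eqref{heat-est},
this bounds $s$ in $L^1(Q)$.

\medskip\noindent{\it Step 4: Convergence for $\tau\to0$.}
We pass to subsequences without relabelling. By Step~3 and (F2),
\[
\vv_\tau\to\vv\text{ in }L^p(I;C^1(\overline\Om)),\qquad(\Ee_\tau,\alpha_\tau)\to(\Ee,\alpha)\text{ in }C(I;L^4),
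\qquad(q_\tau,\Lambda_\tau)\wto(q,\Lambda)\text{ in }L^2(Q),
\]
and the limits inherit the bounds of Step~3. Also $\alpha(0)=\lim(1+\tau\partial\Phi)^{-1}\alpha_0=\alpha_0$.
Since $\int_Q|\nabla(\alpha_\tau-\alpha)|^2=-\int_Q(\alpha_\tau-\alpha)\Delta(\alpha_\tau-\alpha)\to0$,
interpolation shows that $\nabla\alpha_\tau$, like $\vv_\tau$, converges in $L^m(I;L^2)$ for all $m<\infty$.
Lemma~\ref{lem-heat}(b), \eqref{log} and Vitali's theorem give $\theta_\tau\to\theta$ and
$\phi(\theta_\tau)\to\phi(\theta)$ in $L^m(I;L^1)$. Translations are continuous in these Bochner spaces, so the
delayed functions have the same strong limits. In particular, $\ul\Se_\tau$,
$\varphi_\alpha'(\ul\Ee_\tau,\ul\alpha_\tau)$, $\vv_\tau{\cdot}\nabla\ul\alpha_\tau$ and $Y(\ul\theta_\tau)$
converge strongly in $L^2(Q)$, and
\[
\ul F_\tau\to F\ \text{ in }L^{p'}(I;V^*),\qquad\ul M_\tau\to M\ \text{ in }L^1(I).
\]
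The switching times $\sup\{t\in I;\ \sigma_\tau(t)=1\}$ converge to some $T_*\in I$. Then
$\sigma_\tau\to\sigma=1_{[0,T_*]}$ a.e., and
\begin{align}\label{alt}
T_*=T\qquad\text{or}\qquad\int_0^{T_*}M=R.
\end{align}
We now take the equations one at a time.

{\it Phase fraction.} By Lemma~\ref{lem-flow}(b) and the continuous dependence in (F3), $\chi_\tau$ converges
in $L^2(Q)$ to the solution $\chi\in C(I;L^2)$ of \eqref{sys-chi}. By \eqref{chi} and \eqref{conserv},
$\dot\chi_\tau\wto\dot\chi$ in $L^2(Q)$. We may now assume $(\ul\alpha_\tau,\ul w_\tau)\to(\alpha,w)$ a.e.,
where $w=\gamma(\theta)+\ell\chi$.

{\it Velocity, creep and strain.} The right-hand sides of \eqref{app-v} converge strongly in
$L^1(I;L^2)+L^{p'}(I;V^*)$. We test the difference of two such equations by the difference of their
solutions. By \eqref{korn}, $\vv_\tau$ is a Cauchy sequence in $C(I;L^2)\cap L^p(I;V)$. Hence
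$\varrho\partial_t\vv+\cA\vv+\sigma F=\ff$. If $\Ep$ denotes the solution of \eqref{sys-P}, then
\[
\|\Ep_\tau-\Ep\|_{H^1}\le C\|\ul\Se_\tau-\Se\|_2+C\|(\GM(\ul w_\tau)-\GM(w))\Ep\|_2\to0\quad\text{in }L^2(I).
\]
So \eqref{app-E} passes weakly to the limit \eqref{sys-E}.

{\it Damage.} We have $a_\tau-\alpha_\tau=\tau\Lambda_\tau\to0$ in $L^2(Q)$, so $j_\tau\wto\dot\alpha$.
Moreover, $q+\varphi_\alpha'+\Lambda=0$, and $\Lambda\in\partial\Phi(\alpha)$ by the strong--weak closedness of
subdifferentials. Integrating \eqref{dam} and using lower semicontinuity and the chain rule in (F3), we find
\begin{align}\label{limsup}\begin{split}
\limsup_{\tau\to0}\int_Qq_\tau j_\tau&\le\Phi(\alpha_0)-\Phi(\alpha(T))
+\int_Q\big(\Lambda\,\vv{\cdot}\nabla\alpha-\varphi_\alpha'\dot\alpha\big)\\
&=-\int_Q(\Lambda+\varphi_\alpha')\dot\alpha=\int_Qq\dot\alpha.
\end{split}\end{align}
We apply Minty's argument in resolvent form. Put
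$\hat\jmath_\tau=(1+\partial\zeta(\ul\alpha_\tau,\ul w_\tau;\cdot))^{-1}(q+\dot\alpha)$ and
$\hat q_\tau=q+\dot\alpha-\hat\jmath_\tau$. This scalar resolvent is continuous in the parameters, and
$|\hat\jmath_\tau|\le|q+\dot\alpha|$. So $(\hat\jmath_\tau,\hat q_\tau)\to(\hat\jmath,\hat q)$ strongly in
$L^2(Q)$, with $\hat q\in\partial\zeta(\alpha,w;\hat\jmath)$. By monotonicity,
$D_\tau=(q_\tau-\hat q_\tau)(j_\tau-\hat\jmath_\tau)\ge0$, while \eqref{limsup} gives
\[
\limsup_{\tau\to0}\int_QD_\tau\le\int_Q(q-\hat q)(\dot\alpha-\hat\jmath)=-\int_Q|\dot\alpha-\hat\jmath|^2.
\]
Hence $\hat\jmath=\dot\alpha$, $q=\hat q\in\partial\zeta(\alpha,w;\dot\alpha)$, and $D_\tau\to0$ in $L^1(Q)$.
Expanding $D_\tau$ shows that $q_\tau j_\tau\wto q\dot\alpha=\xi$ in $L^1(Q)$.

By (F4), $q+\varphi_\alpha'+\lambda=\kappa\Delta\alpha$ with $\lambda\in\cN(\alpha)$. This is \eqref{sys-a} on
$\{0<\alpha<1\}$. Almost everywhere on $\{\alpha=1\}$ we have $\dot\alpha=0$, and also $\Delta\alpha=0$ because
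$\alpha(t)\in H^2_{\rm loc}$. There $\lambda\ge0$ and $\varphi_\alpha'\ge0$, so $q\le-\varphi_\alpha'\le0$.
The interval $\partial\zeta(\alpha,w;0)$ contains $q$ and $0$, hence also $-\varphi_\alpha'$. This is again
\eqref{sys-a}. The set $\{\alpha=0\}$ is treated symmetrically.

{\it Heat.} We have shown that $\Xi_\tau\wto\Xi$ in $L^1(Q)$. Weakly convergent sequences in $L^1(Q)$ are
equi-integrable, so the truncation in \eqref{app-w} does not affect the limit:
\[
s_\tau\wto\Xi+\sigma\phi(\theta)\Div\vv-\ell(\dot\chi+\chi\Div\vv)\quad\text{in }L^1(Q).
\]
Lemma~\ref{lem-heat}(c) applies. Adding $\ell$ times \eqref{conserv} for $z=\chi$, we obtain \eqref{weak-w}
with $\sigma\phi$ in place of $\phi$, and $\theta,w\in C(I;L^1)$. Thus the limit is a weak solution on $[0,T_*]$.

\medskip\noindent{\it Step 5: The switch is not reached.}
From now on, constants are independent of $R$. We first bound the negative part of $u=\gamma(\theta)$.
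We have $\Xi_\tau\ge\Kv(\Div\vv_\tau)^2$, and $\Kv b^2-\ell|b|\ge-\ell^2/(4\Kv)$ for all $b\in\R$. On
$\{\chi_\tau=0\}$ the $\ell$-terms in \eqref{app-w} vanish. So \eqref{chi} gives
\begin{align}\label{lower}
s_\tau^-\le|\phi(\ul\theta_\tau)\Div\vv_\tau|+\Big(\frac{\ell^2}{4\Kv}+\frac\ell\omega Y(\ul\theta_\tau)\Big)^+.
\end{align}
The right-hand side converges in $L^1(Q)$. On $\{\theta\le0\}$ its limit is at most
$m_0=\big(\frac{\ell^2}{4\Kv}-\frac\ell\omega|\Upsilon(-1)|\big)^+$. Since
$\limsup1_{\{\theta_\tau<0\}}\le1_{\{\theta\le0\}}$ a.e., the second estimate in \eqref{heat-est} yields
\begin{align}\label{neg}
\|u^-(t)\|_1\le m_0|\Om|\,t.
\end{align}

By Step~1, both energy balances hold on $[0,T_*]$. As $w\ge|u|-2u^-$, the total balance \eqref{total} gives
$\cE(t)+\|u(t)\|_1\le C+\int_0^t\|\ff\|_2\|\vv\|_2$. Therefore
\begin{align}\label{en}
\sup_{[0,T_*]}\big(\cE+\|\theta\|_1\big)\le C.
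\end{align}
Put $B=1+\int_0^{T_*}\|\phi(\theta)\|_1^{p'}$, which is finite. The mechanical balance \eqref{mech},
together with \eqref{korn} and Young's inequality, gives
\[
\int_0^{T_*}\big(\|\Xi\|_1+\|\vv\|_V^p\big)\le CB.
\]
Since $0\le\Xi_\tau\wto\Xi$, and by \eqref{chi} and \eqref{en}, the numbers $N$ of Lemma~\ref{lem-heat}(a)
at $t=T_*$ satisfy $\limsup_{\tau\to0}N\le CB$. Hence $\int_0^{T_*}\|\theta\|_{W^{1,1}}\le CB^3$. Now
\eqref{log} with $\delta dp'=1/6$ and \eqref{en} imply
\[
B\le C+C\int_0^{T_*}\|\theta\|_{W^{1,1}}^{1/6}\le CB^{1/2}.
\]
So $B\le C$, and \eqref{F} shows that $\int_0^{T_*}M\le R_0$ for a constant $R_0$ independent of $R$.
We choose $R>R_0$. Then \eqref{alt} forces $T_*=T$, which proves (i). Condition \eqref{pos} means $m_0=0$,
so (iii) follows from \eqref{neg}.\hfill$\Box$

\section{Concluding remarks}\label{sec-rem}

It remains to explain why (iii) and (iv) carry conditions. Nothing below is needed for the proof above.
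The data in both counterexamples satisfy all hypotheses of \cite{R}, including \cite[(6.2)]{R} with
$\varphi_\varepsilon=\varphi$. An admissible thermal energy is $\widetilde\phi(\theta)=-\theta\log(1+|\theta|)$.

\begin{remark}[{\sl Condition \eqref{pos} is sharp}]\label{rem-neg}
The obstruction is the heat sink $\ell\chi\Div\vv$, which does not vanish at $\theta=0$. Take $\varphi=0$,
$\zeta=j^2$, $\KK=\GM=1$, $\ff=0$, $h=0$, $\Ee_0=0$, $\alpha_0=\chi_0=1$ and $\theta_0=0$. Let the symmetric
matrix $A$ minimize $\bbD A{:}A-\ell\tr A$; the minimum is $-\ell^2/(4\Kv)$. Let
$\vv_0\in C_{\rm c}^\infty(\Om;\R^d)$ equal $Ax$ on a ball $U$. We show that a weak solution with $\theta\ge0$
can exist only if \eqref{pos} holds.

For such a solution $\Ep=0$, and testing \eqref{sys-a} by $\alpha-1$ gives $\alpha=1$. Also
$\omega\dot\chi\ge\Upsilon(-1)$, so $0\le1-\chi(t)\le t|\Upsilon(-1)|/\omega$. By \eqref{total} and
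$\partial_t\vv\in L^{p'}(I;V^*)$, the function $u=\gamma(\theta)\ge0$ satisfies
\[
\|u(t)\|_1\le\varrho\int_\Om\vv_0{\cdot}(\vv_0-\vv(t))+Ct\le Ct^{1/p}.
\]
Hence $\theta(t)\to0$ and $w(t)\to\ell$ in $L^1$ as $t\to0$.

Write ${\rm av}_t$ for the mean over $(0,t)$. For every $\varepsilon>0$,
$|\phi(\theta)|\le\varepsilon+C_{\varepsilon,\delta}u^{1+\delta}$. Since $u\in L^1(I;L^{d/(d-1)})$, the
H\"older inequality in \eqref{log} and Jensen's inequality give, for small $\delta$,
\[
{\rm av}_t\Big(\int_\Om u^{1+\delta}\Big)^{p'}\le Ct^{(1+\delta-\delta d)p'/p-\delta dp'}\to0.
\]
Thus ${\rm av}_t\|\phi(\theta)\|_1^{p'}\to0$. Put $y={\rm av}_t\|\vv-\vv_0\|_V^p$. Testing the momentum
equation by $\vv-\vv_0$, and using \eqref{korn} and $\vv\in C(I;L^2)$, we get
\[
cy\le o(1)(1+y^{1/p})+|\langle\cA\vv_0,{\rm av}_t(\vv-\vv_0)\rangle|.
\]
So $y$ is bounded. Then ${\rm av}_t(\vv-\vv_0)\wto0$ in $V$, and consequently $y\to0$.

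Finally, let $0\le z\in C_{\rm c}^\infty(U)$ with $\int_\Om z=1$. By \eqref{weak-w},
\[
-\frac\ell\omega|\Upsilon(-1)|\le\frac1t\int_\Om(w(t)-\ell)z
={\rm av}_t\int_\Om\Big(w\vv{\cdot}\nabla z+\theta\Delta z+\big(\Xi+\phi(\theta)\Div\vv\big)z\Big).
\]
As $t\to0$, the right-hand side tends to $\bbD A{:}A-\ell\tr A=-\ell^2/(4\Kv)$. This gives \eqref{pos}.
\end{remark}

\begin{remark}[{\sl The stress need not be in $H^1$}]\label{rem-S}
Let $\Om$ be the unit ball in $\R^3$ and $Z=\bigcup_{k\in\mathbb Z}(k,k+2^{-|k|-1})$. Choose a convex
$g\in C^2(\R)$ with $g(0)=1$ and $g'(0)=0$, such that $g''$ vanishes off $Z$ and has integral $1$ over each
component of $Z$. Then $|g'(s)-s|\le1$. Take $\varphi=g(\tr\Ee)$ and $\Ee_0=e_0\bbI/3$ with
$e_0=|x|^{-2/5}\in H^1$.

For any weak solution and any $t$, the trace of \eqref{sys-E} gives $e:=\tr\Ee(t)\circ X=e_0+b$, where
$b=\int_0^t(\Div\vv)\circ X\in W^{1,p}$. Suppose that $\Se(t)\in H^1$, so that $z=g'(e)\in H^1$. On almost
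every ray from the origin, parametrized by $s\in(0,1)$, we have $\int_0^1|z'|^2s^2\,{\rm d}s<\infty$, and also
$b'\in L^1(0,1)$ because $p>3$. The derivative $z'$ vanishes a.e.\ off $J=\{s;\ e(s)\in Z\}$, and
\[
\frac25\int_Js^{-7/5}\,{\rm d}s=\int_J(b'-e')\,{\rm d}s\le\|b'\|_{L^1(0,1)}+|Z|<\infty.
\]
By the Cauchy--Schwarz inequality,
\[
|z(r)-z(1)|\le C\Big(\int_{J\cap(r,1)}s^{-2}\,{\rm d}s\Big)^{1/2}\le Cr^{-3/10}.
\]
This contradicts $z(r)\ge r^{-2/5}-C$. Hence $\Se(t)\notin H^1$ for every $t$.
\end{remark}

\end{document}
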